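\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\dz}{\frac{\mathrm{d}z}{2\pi\mathrm{i}}}
\newcommand{\eT}{\mathsf{T}}
\newcommand{\eR}{\mathsf{R}}
\newcommand{\eB}{\mathsf{B}}
\newcommand{\eL}{\mathsf{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The five vertex determinant, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Gier, Kenyon, Wheeler and Zhou showed that the partition function of the
inhomogeneous five vertex model on a rectangle, with any boundary conditions at
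the bottom and top, is a determinant. We prove their formula by a short
induction on the number of vertices, using three linear relations at a single
vertex. The same induction allows paths to cross all four sides.
\end{abstract}

\section{Introduction}

In the five vertex model one sums over families of vertex-disjoint up-right
paths on the square lattice, weighted according to where they go straight and
where they turn. It is obtained from the six vertex model \cite{Baxter} by
forbidding the vertex at which two paths meet. In its homogeneous form, each
turn has weight $r$.

In the \emph{symmetric} case $r=1$ the partition function is a
Karlin--McGregor--Lindstr\"om--Gessel--Viennot determinant \cite{KM,Lin,GV}. In
the \emph{asymmetric} case $r\ne1$ that argument fails, because exchanging the
tails of two paths can alter the number of turns. The asymmetric model has been
studied through Grothendieck polynomials and the totally asymmetric exclusion
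process (TASEP) \cite{MS}, through its limit shapes \cite{GKW}, and under scalar
product boundary conditions, where determinant formulae are available
\cite{BP,CMMOP}.

De Gier, Kenyon, Wheeler and Zhou \cite{GKWZ} recently found a determinant for
the inhomogeneous model with arbitrary entry and exit positions on the bottom
and top of a rectangle. Their proof diagonalises the transfer matrix. The
Yang--Baxter equation gives Cauchy identities for two families of partition
functions on infinite strips. These functions are evaluated by interpolation and
shown to be orthogonal, and the resulting multiple integral is then reduced to a
determinant. We know of no other proof for general spectral parameters.

The $(i,j)$ entry of their determinant depends on $i-j$ as well as on the
endpoints of the paths. Such shifts occur in Krattenthaler's count of
non-intersecting paths by their turns \cite{Kra}, which is close to the
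homogeneous case, and in Sch\"utz's formula for TASEP \cite{Sch}. Related
determinants have been derived from intertwining relations \cite{DW,Ass}, from
convolution identities \cite{MR}, and, for skew Grothendieck polynomials, by
combinatorial and free fermion methods \cite{HJKSS,IMS}. The work nearest to our
argument is that of Povolotsky, Priezzhev and Sch\"utz \cite{PPS} on homogeneous
discrete time TASEP. They prove a Sch\"utz-type formula by induction on time,
with an analysis of the clusters of adjacent particles at each step. They then
extend it, as proposed in \cite{BPS}, to particles that stop on a staircase in
space-time.

In this paper we give an elementary proof of the formula of \cite{GKWZ}, stated
as Theorem~\ref{thm:main} below. The general plan, which is to check an
evolution equation and an initial condition for the determinant, is Sch\"utz's.
The simplification is to take as the evolution the addition of \emph{one
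vertex}. At most two paths are then involved in a step. One path is handled by
linearity in a row of the determinant, and two paths make adjacent rows
proportional. No Yang--Baxter equation, eigenvectors, infinite sums or
Cauchy--Binet identity are needed, and the proof relies on none of the works
cited above. Appendix~\ref{app} extends the formula to arbitrary boundary
conditions on all four sides.

\section{The model}

Take the grid with vertices $(n,m)$, where $1\le n\le N$ numbers the columns
from the left and $1\le m\le M$ numbers the rows from the bottom. Every vertex
has a top, right, bottom and left edge, written $\eT,\eR,\eB,\eL$. Edges that
stick out of the grid are boundary edges.

Fix $r,\alpha>0$ with $r\neq1$. Column $n$ carries a parameter $u_n$ and row $m$
a parameter $v_m$. These are non-zero complex numbers, not necessarily distinct,
with $u_n\ne r^2v_m$ for all $n,m$. We fix a square root of each, and take the
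square root of a ratio to be the ratio of the square roots. The weights of
\cite{GKWZ} are
\[
 w_1=\frac{\alpha(\zeta-r^2)}{1-r^2},\qquad w_3=\frac{\zeta}{\alpha},\qquad
 w_4=\alpha\zeta,\qquad w_5=w_6=r\sqrt\zeta,
\]
all divided by $w_1$, where $\zeta=u/v$ and $(u,v)=(u_n,v_m)$ at the vertex
$(n,m)$. Explicitly, with $\kappa=(1-r^2)/(u-r^2v)$,
\begin{equation}\label{eq:weights}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\text{occupied edges} & \text{none} & \eB,\eT & \eL,\eR &
   \eB,\eR\ \text{ or }\ \eL,\eT\\ \hline
\text{weight} & 1 & a=\kappa u/\alpha^2 & b=\kappa u &
   c=\kappa r\sqrt u\sqrt v/\alpha
\end{array}
\end{equation}
Every other local configuration has weight $0$. The weight of a configuration is
the product of its vertex weights.

Let $y=(y_1<\dots<y_k)$ and $x=(x_1<\dots<x_k)$ be sequences of columns. The
partition function $G_{x/y}(U\mid V)$ is the total weight of the configurations
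in which the occupied boundary edges are the bottom ones in the columns $y$ and
the top ones in the columns $x$. Let $\CC$ be a contour, for instance a union of
small circles, that winds once anticlockwise around each point $u_n/r^2$ and
leaves $0,v_1,\dots,v_M$ outside.

\begin{theorem}[\cite{GKWZ}]\label{thm:main}
The partition function is $G_{x/y}(U\mid V)=\det(Q_{i,j})_{1\le i,j\le k}$,
where
\begin{multline}\label{eq:Q}
 Q_{i,j}=\sqrt{\frac{u_{y_j}}{u_{x_i}}}\oint_\CC\dz\,
 \frac{r^2z^{i-j}}{r^2z-u_{y_j}}
 \prod_{n=1}^{x_i}\frac{u_n(r^2-1)}{r^2z-u_n}\\
 \times\prod_{n=1}^{y_j}\frac{r^2z-u_n}{u_n(r^2-1)}
 \prod_{m=1}^{M}\frac{1-r^2}{\alpha^2(1-v_m/z)}.
\end{multline}
\end{theorem}

Since \eqref{eq:Q} is symmetric in the $v_m$, it does not matter in which
direction the rows are numbered. For $\alpha=u_n=v_m=1$ the weights are $a=b=1$
and $c=r$, and the theorem takes the following form.

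\begin{corollary}[\cite{GKWZ}]\label{cor:hom}
With weight $r$ for each turn, the partition function is
$\det(B_{i,j})_{1\le i,j\le k}$, where, for any $\rho>\max\{1,|r^2-1|\}$,
\[
 B_{i,j}=\oint_{|w|=\rho}\frac{\mathrm{d}w}{2\pi\mathrm{i}\,w}\,w^{x_i-y_j}
 \Big(\frac{w+r^2-1}{w}\Big)^{i-j}\Big(\frac{w+r^2-1}{w-1}\Big)^{M}.
\]
\end{corollary}

\subsection{The local relations}

We name the factors that appear in \eqref{eq:Q}:
\[
 \mu_n(z)=\frac{(1-r^2)u_n}{u_n-r^2z},\qquad
 \lambda_m(z)=\frac{(1-r^2)z}{\alpha^2(z-v_m)},\qquad
 P_{n,m}=\mu_1\cdots\mu_n\,\lambda_1\cdots\lambda_m .
\]
To each edge $e$, boundary edges included, attach the rational function
\begin{equation}\label{eq:psi}
 \psi_e(z)=
 \begin{cases}
  \dfrac{1}{\sqrt{u_n}}\,P_{n,m}(z) & \text{if $e$ joins $(n,m)$ to $(n,m+1)$},\\[3mm]
  \dfrac{\alpha\sqrt{v_m}}{rz}\,P_{n,m}(z) & \text{if $e$ joins $(n,m)$ to $(n+1,m)$}.
 \end{cases}
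\end{equation}
Here $m=0$ gives the bottom boundary and $n=0$ the left boundary. These
products, with one factor for each lattice line crossed, are analogous to the
discrete exponentials of \cite{Ken}.

\begin{lemma}\label{lem:local}
At a vertex with parameters $u,v$, put $\gamma=\alpha\sqrt u\sqrt v/r$. Then
\begin{equation}\label{eq:local}
 \psi_\eT=a\,\psi_\eB+c\,\psi_\eL,\qquad
 \psi_\eR=c\,\psi_\eB+b\,\psi_\eL,\qquad
 z\,\psi_\eR=\gamma\,\psi_\eT .
\end{equation}
\end{lemma}

\begin{proof}
Let the vertex be $(n,m)$. The third relation is immediate from \eqref{eq:psi},
as are $\psi_\eT=\lambda_m\psi_\eB$ and $\psi_\eR=\mu_n\psi_\eL$. Hence
\begin{align*}
 \frac{a\psi_\eB+c\psi_\eL}{\psi_\eT}
 &=\frac{a}{\lambda_m}+\frac{c\gamma}{z\mu_n}
  =\frac{u(z-v)+v(u-r^2z)}{z(u-r^2v)}=1,\\
 \frac{c\psi_\eB+b\psi_\eL}{\psi_\eR}
 &=\frac{cz}{\gamma\lambda_m}+\frac{b}{\mu_n}
  =\frac{r^2(z-v)+(u-r^2z)}{u-r^2v}=1. \qedhere
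\end{align*}
\end{proof}

\section{The partition function}

We now prove Theorem~\ref{thm:main}. The entry columns $y$ are fixed throughout.

\subsection{Auxiliary partition functions}

A \emph{staircase} $\Gamma$ is a path of unit right and down steps from
$(\frac12,M+\frac12)$ to $(N+\frac12,\frac12)$. Each step crosses one edge of
the grid. The \emph{lowest} staircase runs down the left side and then along the
bottom. The \emph{highest} runs along the top and then down the right side.

Let $e_1,\dots,e_k$ be distinct edges crossed by $\Gamma$, listed in the order
in which they are crossed. Write $Z_\Gamma(e_1,\dots,e_k)$ for the partition
function of the part of the grid below $\Gamma$, with $k$ paths entering from
the bottom in the columns $y$ and leaving through $e_1,\dots,e_k$. The lowest
staircase has no vertices below it, so there $Z_\Gamma$ is $1$ if the $e_i$ are
the entry edges and $0$ otherwise. We compare $Z_\Gamma$ with
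\begin{equation}\label{eq:D}
 D(e_1,\dots,e_k)=\det\bigg(\oint_\CC\dz\,z^{i-j}\,\psi_{e_i}(z)\,\phi_{y_j}(z)
 \bigg)_{1\le i,j\le k},
\end{equation}
where
\[
 \phi_n(z)=\frac{r^2\sqrt{u_n}}{(r^2z-u_n)\,P_{n,0}(z)}.
\]
Note that $\phi_n$ is a polynomial.

\begin{proposition}\label{prop:staircase}
For every staircase $\Gamma$ and every such list of edges,
$Z_\Gamma(e_1,\dots,e_k)=D(e_1,\dots,e_k)$.
\end{proposition}

\subsection{The initial condition}

\begin{lemma}\label{lem:initial}
Proposition~\ref{prop:staircase} holds for the lowest staircase.
\end{lemma}

\begin{proof}
If some $e_i$ is on the left side, then $\psi_{e_i}$ has no pole inside $\CC$,
so row $i$ of \eqref{eq:D} vanishes. Otherwise the $e_i$ are the bottom edges of
columns $s_1<\dots<s_k$, and the $(i,j)$ entry is
\[
 \sqrt{\frac{u_{y_j}}{u_{s_i}}}\oint_\CC\dz\,
 \frac{r^2z^{i-j}}{r^2z-u_{y_j}}\,\frac{P_{s_i,0}(z)}{P_{y_j,0}(z)}.
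\]
This is $0$ when $s_i<y_j$, since the integrand is then a Laurent polynomial.
Now compare $s_1$ with $y_1$.
\begin{itemize}
\item If $s_1<y_1$, the first row vanishes.
\item If $s_1>y_1$, then $s_i-y_1\ge i$ for all $i$. Each integrand in the first
column has all its poles inside $\CC$, and has degree $i-2-(s_i-y_1)\le-2$ at
infinity. So the first column vanishes.
\item If $s_1=y_1$, the first row is $(1,0,\dots,0)$. Deleting the first row and
column leaves the matrix for $(s_2,\dots,s_k)$ and $(y_2,\dots,y_k)$.
\end{itemize}
By induction on $k$, the determinant is $1$ if $s=y$ and $0$ otherwise.
\end{proof}

The two reasons for an entry to vanish are the same ones that are used in the
orthogonality proof of \cite{GKWZ}.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
 \foreach \s in {0,6}{
  \draw[gray] (\s-1.3,0)--(\s+1.3,0) (\s,-1.3)--(\s,1.3);
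  \fill (\s,0) circle (2pt);
  \node[above] at (\s,1.3) {$\eT$};
  \node[below] at (\s,-1.3) {$\eB$};
  \node[left] at (\s-1.3,0) {$\eL$};
  \node[right] at (\s+1.3,0) {$\eR$};
 }
 \draw[very thick,dashed,->] (-0.75,0.75)--(0.75,0.75)--(0.75,-0.75);
 \node at (1.1,1.05) {$\Gamma$};
 \draw[very thick,dashed,->] (5.25,0.75)--(5.25,-0.75)--(6.75,-0.75);
 \node at (4.9,-1.05) {$\Gamma'$};
\end{tikzpicture}
\caption{Moving a staircase across one vertex.}\label{fig:move}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:staircase}]
We use induction on the number of vertices below $\Gamma$, starting from
Lemma~\ref{lem:initial}. Any staircase other than the lowest has a right step
followed by a down step. These cross the edges $\eT,\eR$ of some vertex.
Interchanging the two steps gives a staircase $\Gamma'$ that crosses $\eL,\eB$
instead and has one vertex fewer below it (Figure~\ref{fig:move}). By induction,
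$Z_{\Gamma'}=D$. There are three cases.

\emph{Neither $\eT$ nor $\eR$ is in the list.} The vertex is empty and has
weight $1$, so $Z_\Gamma=Z_{\Gamma'}=D$.

\emph{Exactly one is in the list, in position $i$.} The path that leaves by this
edge arrived by $\eB$ or by $\eL$, and either edge takes position $i$ in the
list for $\Gamma'$. So \eqref{eq:weights} gives
\begin{align*}
 Z_\Gamma(\dots,\eT,\dots)&=a\,D(\dots,\eB,\dots)+c\,D(\dots,\eL,\dots),\\
 Z_\Gamma(\dots,\eR,\dots)&=c\,D(\dots,\eB,\dots)+b\,D(\dots,\eL,\dots).
\end{align*}
Since $D$ is linear in row $i$, the first two relations in \eqref{eq:local} turn
the right-hand sides into $D(\dots,\eT,\dots)$ and $D(\dots,\eR,\dots)$.

\emph{Both are in the list.} Two paths cannot share a vertex, so $Z_\Gamma=0$.
The two edges are consecutive in the list, say $e_i=\eT$ and $e_{i+1}=\eR$. The
third relation in \eqref{eq:local} gives
$z^{i+1-j}\psi_\eR=\gamma\,z^{i-j}\psi_\eT$ for every $j$. Thus row $i+1$ of
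\eqref{eq:D} is $\gamma$ times row $i$, and $D=0$.
\end{proof}

Finally, take $\Gamma$ to be the highest staircase and $e_i$ to be the top
boundary edge of column $x_i$. Then $Z_\Gamma=G_{x/y}(U\mid V)$. Also
$\psi_{e_i}=P_{x_i,M}/\sqrt{u_{x_i}}$, so the $(i,j)$ entry of \eqref{eq:D} is
$Q_{i,j}$. This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
The last case explains the factor $z^{i-j}$. Without it, the first two relations
in \eqref{eq:local} would give a vertex shared by two paths the weight
$c^2-ab=(r^2-1)a$, which is not zero. With it, that weight is zero, and the
other two cases are unaffected because a vertex does not change the position of
a path in the list.
\end{remark}

\section{Homogeneous limit}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
Put $\alpha=u_n=v_m=1$ in \eqref{eq:Q} and, as in \cite{GKWZ}, substitute
$w=\mu_n(z)=(r^2-1)/(r^2z-1)$. Then
\[
 r^2z=\frac{w+r^2-1}{w},\qquad \lambda_m(z)=\frac{w+r^2-1}{w-1},\qquad
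 \frac{r^2\,\mathrm{d}z}{r^2z-1}=-\frac{\mathrm{d}w}{w}.
\]
The circle $|r^2z-1|=|r^2-1|/\rho$ leaves $z=0$ and $z=1$ outside, so it can
serve as $\CC$. Its image is $|w|=\rho$, traversed clockwise. Hence
$Q_{i,j}=r^{2j-2i}B_{i,j}$, and the powers of $r$ cancel in the determinant.
\end{proof}

\appendix
\section{Paths through all four sides}\label{app}

This appendix is not needed for Theorem~\ref{thm:main}. Let $k$ paths enter by
edges $f_1,\dots,f_k$ on the left or bottom, listed along the lowest staircase.
Let them leave by edges $e_1,\dots,e_k$ on the top or right, listed along the
highest staircase. Let $\CC^*$ wind once anticlockwise around each $v_m$ and
leave $0$ and the points $u_n/r^2$ outside. Put
\[
 (\CC_j,\chi_j)=
 \begin{cases}
 (\CC,\ \phi_n) & \text{if $f_j$ is at the bottom of column $n$},\\[1mm]
 \Big(\CC^*,\ \dfrac{v_m}{z(z-v_m)\,\psi_{f_j}(z)}\Big)
   & \text{if $f_j$ is at the left of row $m$}.
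 \end{cases}
\]

\begin{theorem}
The partition function with these boundary conditions is
\[
 \det\bigg(\oint_{\CC_j}\dz\,z^{i-j}\,\psi_{e_i}(z)\,\chi_j(z)\bigg)_{1\le i,j\le k}.
\]
\end{theorem}

\begin{proof}
The inductive step in the proof of Proposition~\ref{prop:staircase} used no
property of the functions $\phi_{y_j}$ or of the contour, so it applies
unchanged. It remains to show that, for $e_1,\dots,e_k$ listed along the lowest
staircase, the determinant is $1$ if $e=f$ and $0$ otherwise.

Each $\chi_j$ is a Laurent polynomial. If one of $e_i,f_j$ is on the left and
the other is on the bottom, then $\psi_{e_i}$ has no pole inside $\CC_j$, and
the $(i,j)$ entry vanishes. The determinant is therefore $0$ unless the two
lists have the same number $l$ of left edges. In that case it is the product of
a left block and a bottom block, and the bottom block is evaluated by
Lemma~\ref{lem:initial}.

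In the left block, let the $e_i$ be in rows $t_1>\dots>t_l$ and the $f_j$ in
rows $m_1>\dots>m_l$. The $(i,j)$ integrand is a Laurent polynomial if
$t_i<m_j$. Otherwise it is a constant multiple of
\[
 z^{\,i-j+t_i-m_j-1}\prod_{m=m_j}^{t_i}\frac1{z-v_m}.
\]
If $t_l<m_l$, the last row vanishes. If $t_l>m_l$, then $t_i-m_l\ge l-i+1$, so
each integrand in the last column is regular at $0$ and has degree $i-l-2\le-2$
at infinity. That column therefore vanishes. If $t_l=m_l$, the last row is
$(0,\dots,0,1)$. Induction on $l$ finishes the proof.
\end{proof}

\end{document}
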